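\documentclass[english]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{babel}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{}

\begin{document}

\title{Braided Lie Algebras without Finite Dimensional Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Primitively generated braided bialgebras are the enveloping algebras of Ardizzoni's braided Lie algebras. We prove that Ado's theorem fails for these Lie algebras in the strongest sense: over any field of characteristic zero there is one of diagonal type and of dimension seven or eight whose finite dimensional representations are all trivial. We also construct a simple one that embeds in no finite dimensional braided algebra, uncountably many on one braided vector space of dimension three, and one of dimension six whose enveloping algebra contains the polynomial vector fields on the line.
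\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{The main Idea.} We work over a field $K$ of characteristic zero. The lifting method \cite{AS} leads from pointed Hopf algebras to connected braided bialgebras, and one would like to describe the latter through their primitive elements. Ardizzoni \cite{Ar} introduced braided Lie algebras for this purpose, with no restriction on the braiding. His Milnor-Moore type theorem recovers a primitively generated braided bialgebra $U$ as the enveloping algebra of $P(U)$.

The bracket of a braided Lie algebra $L$ is an infinite sequence of maps. It is therefore not clear whether $L$ is a finite object in any useful sense when $\dim L<\infty$. For ordinary Lie algebras there are two reasons why it is. The bracket is given by finitely many constants, and by Ado's theorem $L$ embeds in a finite dimensional associative algebra. Since every braided algebra has a canonical bracket \cite[Proposition 6.1]{Ar}, both statements make sense for arbitrary braidings.

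The cases understood so far are tame. Ado's theorem holds for colour Lie algebras \cite{Sc}. Brackets are trivial for Hecke braidings with regular mark different from $1$, see \cite{AMS}, and for the braiding of \cite[Example 7.3]{Ar}. Finite dimensional pre-Nichols algebras over finite abelian groups are Nichols algebras \cite{An}, and a proof for all finite groups has recently been proposed in \cite{X2}.

We show that both finiteness statements are false, already for diagonal braidings. Our main result, Theorem \ref{teo:main}, gives the following.
\begin{quote}
\emph{There is a braided Lie algebra $L$ of diagonal type, with $7\leq\dim L\leq8$, such that every algebra homomorphism from $U(L)$ to a finite dimensional algebra factors through the counit.}
\end{quote}
The homomorphisms are not required to respect any braiding or grading. We know of no earlier counterexample to Ado's theorem for braided Lie algebras.

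We find $L$ inside the $2\times2$ matrices over a quantum torus. This algebra is graded by a Lorentzian lattice, which supplies the braiding. Primitive elements have isotropic weights, and only seven isotropic weights occur, so $L$ is finite dimensional. On the other hand, the boundary of an $n\times n$ square yields a primitive operation in $8n-3$ arguments. Its structure constant grows exponentially with the \emph{area} of the square. Its value on a fixed set of matrices grows at most exponentially with the \emph{perimeter}. This forces the matrices to vanish.

We do not decide whether this $L$ has dimension $7$ or $8$. Nor do we decide whether Ado's theorem holds when $U(L)$ has finite Gelfand-Kirillov dimension.\medskip

\textbf{The results in Detail.} Section \ref{sec:prelim} fixes the terminology and states what we use from \cite{Ar}.

Section \ref{sec:inside} attaches a braided Lie algebra to a graded subspace of a graded algebra (Proposition \ref{pro:image}). This is a braided form of the Hopf image of Banica and Bichon \cite{BB}. Proposition \ref{pro:positive} shows that Ado's theorem does hold for a diagonal braiding $(q_{ij})$ if no nonempty product of the $q_{ii}$ equals $1$.

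Section \ref{sec:words} constructs a primitive element from a suitable word and estimates all its coefficients (Proposition \ref{pro:word}). The condition on the weight of a primitive element goes back to Kharchenko \cite{Kh}. Our construction is a way of inverting the quantum symmetrizer, whose determinant and inverse were studied by Zagier \cite{Za} and Varchenko \cite{Va}.

Section \ref{sec:main} proves the main result. It also gives a simple braided Lie algebra of dimension $7$ that embeds in no finite dimensional braided algebra (Theorem \ref{teo:simple}).

Section \ref{sec:roots} treats roots of unity. Theorem \ref{teo:sequence} encodes an arbitrary sequence of scalars in a bracket on a fixed braided vector space of dimension $3$. Ado's theorem holds for this bracket exactly when the sequence is linearly recurrent. The example is analogous to P. Hall's uncountable family of soluble groups \cite{Ha}.

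Section \ref{sec:fields} treats Jordan braidings. Theorem \ref{teo:fields} turns certain infinite dimensional Lie superalgebras into finite dimensional braided Lie algebras. The braidings are among those studied in \cite{AAH}, and the construction is of the kind used by Connes and Moscovici \cite{CM}. In Example \ref{ex:witt}, Ado's theorem fails although $U(L)$ has subexponential growth.

\section{Preliminaries}\label{sec:prelim}

Braided algebras, braided bialgebras, braided Lie algebras $L$ and their enveloping algebras $U(L)$ are as in \cite{Ar}. The space of primitive elements of $U$ is $P(U)$.

\begin{claim}\label{cl:MM}
We never need the recursive definition of a bracket, but only the following facts \cite[Corollary 5.6, Theorems 6.5, 6.8 and 6.9]{Ar}.
\begin{itemize}
\item If a braided bialgebra $U$ is generated by $P(U)$, then $L=P(U)$ is a braided Lie algebra and $U\cong U(L)$.
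\item For any braided Lie algebra $L$, the braided bialgebra $U(L)$ is generated by $L$, and $P(U(L))=L$.
\end{itemize}
Such a bialgebra is connected, so it has an antipode $S$.
\end{claim}

\begin{defn}
Let $L$ be a braided Lie algebra. A \textbf{representation} of $L$ is a module over the algebra $U(L)$. It is \textbf{trivial} if $L$ acts by zero, and \textbf{faithful} if no nonzero element of $L$ acts by zero.

We call $L$ \textbf{embeddable} if there are a finite dimensional braided algebra $B$ and a morphism of braided algebras $U(L)\rightarrow B$ which is injective on $L$. We call $L\neq0$ \textbf{simple} if the only braided bialgebra quotients of $U(L)$ are $K$ and $U(L)$.
\end{defn}

A morphism of brackets from $L$ to a braided algebra $B$ extends to a morphism of braided algebras $U(L)\rightarrow B$, by \cite[Proposition 6.1 and 6.2]{Ar}. Thus a braided Lie subalgebra of a finite dimensional braided algebra is embeddable. An embeddable $L$ has a faithful finite dimensional representation, namely $B$.

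\begin{claim}
Let $\Lambda$ be an abelian group and $\chi:\Lambda\times\Lambda\rightarrow K^{\times}$ a bicharacter. The $\Lambda$-degree of a homogeneous element will be called its \textbf{weight}. The category of $\Lambda$-graded spaces is braided by
\[
c(v\otimes w)=\chi(\alpha,\beta)\,w\otimes v\qquad(v,w\text{ of weights }\alpha,\beta).
\]
Its algebras and bialgebras are braided algebras and braided bialgebras of diagonal type. We write $\Theta$ for the operator acting in weight $\beta$ by $\chi(\beta,\beta)$.
\end{claim}

The next lemma is standard; it is used in a similar way in \cite{X1}.

\begin{lem}\label{lem:Phi}
For a Hopf algebra in this category, $\Phi:=\Theta^{-1}S^{2}$ is a bialgebra endomorphism. It multiplies a primitive element of weight $\alpha$ by $\chi(\alpha,\alpha)^{-1}$.
\end{lem}

\begin{proof}
From $Sm=mc(S\otimes S)$ and $\Delta S=c(S\otimes S)\Delta$ we get
\[
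S^{2}m=mc^{2}(S^{2}\otimes S^{2}),\qquad\Delta S^{2}=c^{2}(S^{2}\otimes S^{2})\Delta.
\]
The same identities hold with $\Theta$ in place of $S^{2}$, because $\chi$ is a bicharacter. Finally, $S=-\mathrm{Id}$ on primitive elements.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $\psi:A\rightarrow B$ be a morphism of braided algebras, where $A$ is $\Lambda$-graded. Suppose that $\psi(v)\neq0$ for some $v$ of weight $\alpha$. Then $\mathrm{Ker}\,\psi$ is stable under the operators $g_{\alpha}$ and $g'_{\alpha}$ acting in weight $\beta$ by $\chi(\alpha,\beta)$ and $\chi(\beta,\alpha)$ respectively.
\end{lem}

\begin{proof}
For $a\in A$ we have $c_{B}(\psi v\otimes\psi a)=\psi(g_{\alpha}a)\otimes\psi v$ and $c_{B}(\psi a\otimes\psi v)=\psi v\otimes\psi(g'_{\alpha}a)$.
\end{proof}

\section{Braided Lie algebras inside graded algebras}\label{sec:inside}

We first explain how our examples of diagonal type arise. The tensor algebra $T(V)$ of a graded space $V$ is a braided Hopf algebra with $V$ primitive.

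\begin{prop}\label{pro:image}
Let $V$ be a graded subspace of a $\Lambda$-graded algebra $A$, and let $\varphi:T(V)\rightarrow A$ be the induced algebra map. Let $I$ be the sum of all graded bi-ideals contained in $\mathrm{Ker}\,\varphi$. Set $U:=T(V)/I$ and $L:=P(U)$. Then $L$ is a braided Lie algebra containing $V$, we have $U=U(L)$, and the induced map $\varphi:U\rightarrow A$ is injective on $L$.
\end{prop}

\begin{proof}
The sum $I$ is a graded bi-ideal with $I\cap V=0$, so the first two assertions follow from \ref{cl:MM}. The space $L\cap\mathrm{Ker}\,\varphi$ is graded and consists of primitive elements. Hence it generates a graded bi-ideal of $U$ killed by $\varphi$. This bi-ideal is zero by the maximality of $I$.
\end{proof}

We call $L$ the \textbf{braided Lie algebra generated by $V$ in $A$}. Two primitive elements of $U(L)$ are equal as soon as they have the same image in $A$. All relations in Sections \ref{sec:main} and \ref{sec:roots} are obtained in this way.

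The next result restricts the braidings on which a counterexample can live.

\begin{prop}\label{pro:positive}
Let $L$ be a braided Lie algebra with a basis $x_{1},\ldots,x_{r}$ such that $c(x_{i}\otimes x_{j})=q_{ij}x_{j}\otimes x_{i}$, where $q_{ij}\in K^{\times}$. Assume that $\prod_{i}q_{ii}^{n_{i}}\neq1$ whenever the integers $n_{i}\geq0$ are not all zero. Then $L$ is embeddable.
\end{prop}

\begin{proof}
Let $\chi$ be the bicharacter of $\mathbb{Z}^{r}$ with matrix $(q_{ij})$. Let $\Lambda$ be the quotient of $\mathbb{Z}^{r}$ by the subgroup of all $\beta$ with $\chi(\beta,-)=\chi(-,\beta)=1$. By Lemma \ref{lem:kernel}, the kernel of $T(L)\rightarrow U(L)$ is $\Lambda$-graded, so Lemma \ref{lem:Phi} applies to $U(L)$. The eigenspaces of $\Phi$ then grade $U(L)$ by the subgroup $G\subseteq K^{\times}$ generated by the $q_{ii}$.

By assumption, no nontrivial nonnegative combination of the $q_{ii}$ vanishes in $G\otimes_{\mathbb{Z}}\mathbb{Q}$. Hence some homomorphism $G\rightarrow\mathbb{Z}$ is positive on every $q_{ii}^{-1}$. It gives a $\mathbb{Z}$-grading of $U(L)$, compatible with the weights, in which each $x_{i}$ has positive degree. For large $n$, the quotient $U(L)/U(L)_{>n}$ is a finite dimensional $\Lambda$-graded algebra containing $L$.
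\end{proof}

\section{Primitive elements attached to words}\label{sec:words}

In this section $\Lambda$ has a symmetric bilinear form $(-,-)$ with integer values, and $\chi(\alpha,\beta)=q^{(\alpha,\beta)}$ for some $q\in K^{\times}$. Let $V$ have a basis of homogeneous elements, called \textbf{letters}, whose weights are isotropic. Put $T:=T(V)$.

For a word $w$ of weight $\beta$, let $N(w):=(\beta,\beta)/2$, which is an integer. A \textbf{factor} of $w$ is a string of consecutive letters of $w$. Let $T_{w}$ be the span of all rearrangements of $w$, and let $z\mapsto\overline{z}$ be the linear map that reverses words. If $w$ has length $n$, then
\begin{equation}\label{eq:antipode}
S(z)=(-1)^{n}q^{N(w)}\,\overline{z}\qquad\text{for all }z\in T_{w}.
\end{equation}

We look for elements $y_{u}\in T_{u}$, with $y_{u}=1$ for the empty word, such that
\begin{equation}\label{eq:deconc}
\Delta(y_{u})=\sum_{u=u'u''}y_{u'}\otimes y_{u''}.
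\end{equation}
The symbol $\sum'$ denotes a sum over factorizations into two nonempty words.

\begin{lem}\label{lem:step}
Let $w$ be a word of length at least $2$. Assume that elements $y_{u}\in T_{u}$ satisfying \eqref{eq:deconc} are given for all proper factors $u$ of $w$. Set
\[
R_{w}:=\sideset{}{'}\sum_{w=w'w''}y_{w'}S(y_{w''})\in T_{w},\qquad C:=q^{2N(w)}.
\]
\begin{enumerate}
\item If $C=1$, then $S(R_{w})-R_{w}$ is primitive.
\item If $C\neq1$, then $y_{w}:=(1-C)^{-1}\left(S(R_{w})-R_{w}\right)$ satisfies \eqref{eq:deconc}.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T'$ be the free algebra on the letters and one more generator $t$, which has the same weight and length as $w$. Extend the comultiplication of $T$ by
\[
\Delta(t):=t\otimes1+1\otimes t+\sideset{}{'}\sum_{w=w'w''}y_{w'}\otimes y_{w''}.
\]
This is coassociative by \eqref{eq:deconc}. So $T'$ is a braided bialgebra, graded by length and connected, and it has an antipode. The antipode axiom gives $S(t)=-t-R_{w}$, whence $S^{2}(t)=t+R_{w}-S(R_{w})$.

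By Lemma \ref{lem:Phi}, $\Phi$ is a bialgebra endomorphism of $T'$. It fixes the letters, hence all of $T$. Applying $\Phi\otimes\Phi$ to $\Delta(t)$, we see that $\Phi(t)-t$ is primitive. Therefore
\[
C\left(\Phi(t)-t\right)=(1-C)\,t-\left(S(R_{w})-R_{w}\right)
\]
is primitive. For $C=1$ this is (1). For $C\neq1$ it says that $t-y_{w}$ is primitive, which is (2).
\end{proof}

\begin{defn}
A word $w$ of length at least $2$ is \textbf{admissible} if $N(w)=0$ and $N(u)>0$ for every proper factor $u$ of length at least $2$.
\end{defn}

Let $|\cdot|$ be a non-archimedean absolute value on $K$. For $z=\sum_{u}a_{u}u\in T$, written in the basis of words, put $\Vert z\Vert:=\max_{u}|a_{u}|$. This norm is ultrametric, submultiplicative and invariant under reversal.

\begin{prop}\label{pro:word}
Assume $|q|<1$. For each admissible word $w$ of odd length there is a primitive element $r\in T_{w}$ such that $\Vert r-w-\overline{w}\Vert<1$.
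\end{prop}

\begin{proof}
We construct by induction on the length, for each proper factor $u$ of $w$, an element $y_{u}\in T_{u}$ satisfying \eqref{eq:deconc} and $\Vert y_{u}-u\Vert<1$. For a letter take $y_{u}=u$.

Let $u$ be a factor of length at least $2$, possibly $w$ itself, and suppose the construction done for its proper factors. In the sum defining $R_{u}$, the term in which $u''$ is a letter equals $-y_{u'}u''$. In every other term $N(u'')>0$, so $\Vert S(y_{u''})\Vert<1$ by \eqref{eq:antipode}. Hence
\begin{equation}\label{eq:R}
\Vert R_{u}+u\Vert<1.
\end{equation}

If $u\neq w$, then $N(u)>0$. Thus $|q^{2N(u)}|<1$ and $\Vert S(R_{u})\Vert<1$. By \eqref{eq:R}, the element $y_{u}$ of Lemma \ref{lem:step}(2) satisfies $\Vert y_{u}-u\Vert<1$.

If $u=w$, then $r:=S(R_{w})-R_{w}$ is primitive by Lemma \ref{lem:step}(1). By \eqref{eq:antipode} we have $r=-\overline{R_{w}}-R_{w}$, and \eqref{eq:R} gives the estimate.
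\end{proof}

\section{The main result}\label{sec:main}

We now define a family of braided Lie algebras and apply the previous section to it.

\begin{claim}\label{cl:setup}
Fix $p,q\in K^{\times}$, with $q$ not a root of unity. Let $\Lambda$ be free abelian on $\alpha_{1},\alpha_{2},\alpha_{3}$, with the nondegenerate form $(\alpha_{i},\alpha_{j})=\delta_{ij}-1$, and let $\chi=q^{(-,-)}$. For $\beta=\sum n_{i}\alpha_{i}$ put $d(\beta):=\sum n_{i}$. Then
\begin{equation}\label{eq:form}
(\beta,\beta)=n_{1}^{2}+n_{2}^{2}+n_{3}^{2}-d(\beta)^{2}.
\end{equation}
In particular,
\begin{equation}\label{eq:positive}
d(\beta)\in\{0,\pm1\},\quad\beta\notin\{0,\pm\alpha_{1},\pm\alpha_{2},\pm\alpha_{3}\}\quad\Longrightarrow\quad(\beta,\beta)>0.
\end{equation}

Let $A$ be the algebra of $2\times2$ matrices over the quantum torus generated by $X^{\pm1},Y^{\pm1}$ with $XY=pYX$. Denote the matrix units by $E_{ab}$. We grade $A$ by giving $X^{m}Y^{k}E_{ab}$ the weight $m\alpha_{1}+k\alpha_{2}+(b-a-m-k)\alpha_{3}$. Let $V\subseteq A$ be spanned by
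\begin{align*}
e_{1}&=XE_{12}, & e_{2}&=YE_{12}, & e_{3}&=E_{12},\\
f_{1}&=X^{-1}E_{21}, & f_{2}&=Y^{-1}E_{21}, & f_{3}&=E_{21}.
\end{align*}
The weights of $e_{i}$ and $f_{i}$ are $\alpha_{i}$ and $-\alpha_{i}$, which are isotropic. We denote by $L_{p,q}$ the braided Lie algebra generated by $V$ in $A$. We write $U:=U(L_{p,q})$, and $\varphi:U\rightarrow A$ for the canonical map.
\end{claim}

\begin{lem}\label{lem:structure}
The element $h:=e_{i}f_{i}-f_{i}e_{i}$ of $U$ is primitive and independent of $i$, and
\begin{equation}\label{eq:sl2}
he_{i}-e_{i}h=2e_{i},\qquad hf_{i}-f_{i}h=-2f_{i}.
\end{equation}
Moreover $7\leq\dim L_{p,q}\leq8$, and $L_{1,q}=V\oplus Kh$.
\end{lem}

\begin{proof}
The ordinary commutator of primitive elements of weights $\alpha,\beta$ is primitive when $\chi(\alpha,\beta)=\chi(\beta,\alpha)=1$. This applies to all the commutators in the statement. So it suffices to check the identities in $A$, where $\varphi(h)=E_{11}-E_{22}$.

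By Lemma \ref{lem:Phi}, $\Phi$ fixes $V$, so it is the identity of $U$. By the same lemma, all weights of $L_{p,q}$ are isotropic. They are also weights of $A$, since $\varphi$ is injective on $L_{p,q}$. By \eqref{eq:positive} we obtain
\[
V\oplus K(E_{11}-E_{22})\subseteq\varphi(L_{p,q})\subseteq V\oplus KE_{11}\oplus KE_{22}.
\]

Let $p=1$. Then the adjugate $a\mapsto a^{*}=\mathrm{tr}(a)1-a$ is an anti-automorphism of $A$ acting by $-1$ on $V$. By \eqref{eq:antipode}, $\varphi(S(z))=\varphi(z)^{*}$ for all $z\in U$ of weight $0$. If $z$ is primitive, this says that $\mathrm{tr}\,\varphi(z)=0$, so $z\in Kh$.
\end{proof}

Since $V$ generates $U$, the lemma has the following consequence.
\begin{equation}\label{eq:collapse}
\begin{gathered}
\text{An algebra map defined on $U$ that kills one of $h,e_{i},f_{i}$}\\
\text{factors through the counit.}
\end{gathered}
\end{equation}

\begin{thm}\label{teo:simple}
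No $L_{p,q}$ is embeddable. The braided Lie algebra $L_{1,q}$ is simple of dimension $7$.
\end{thm}

\begin{proof}
Let $\psi:U\rightarrow B$ be a morphism of braided algebras that does not factor through the counit. By \eqref{eq:collapse} it kills none of $h,e_{i},f_{i}$. The characters $\chi(\alpha_{i},-)$ separate the elements of $\Lambda$, so $\mathrm{Ker}\,\psi$ is graded by Lemma \ref{lem:kernel}. The seven elements $h,e_{i},f_{i}$ have distinct weights, so $\psi$ is injective on $V\oplus Kh$.

Suppose that $\psi(U)$ is finite dimensional. For each $i$, the commutators with $e_{i},h,f_{i}$ make it an $\mathfrak{sl}_{2}$-module. Hence $(\mathrm{ad}\,f_{1})^{2}$ is injective on the $2$-eigenspace of $\mathrm{ad}\,h$, and $(\mathrm{ad}\,e_{2})^{2}$ is injective on the $(-2)$-eigenspace. Thus
\[
\left((\mathrm{ad}\,e_{2})^{2}(\mathrm{ad}\,f_{1})^{2}\right)^{k}\psi(e_{1})\neq0\qquad\text{for all }k\geq0.
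\]
These elements have the distinct weights $\alpha_{1}+2k(\alpha_{2}-\alpha_{1})$, a contradiction. So $L_{p,q}$ is not embeddable.

Now let $p=1$ and let $\psi$ be a morphism of braided bialgebras. It is injective on $P(U)=V\oplus Kh$. A coalgebra map from a connected coalgebra is injective if it is injective on primitive elements \cite[Lemma 5.3.3]{Mo}. Hence $L_{1,q}$ is simple.
\end{proof}

The algebra $U(L_{1,q})$ still has nontrivial $2$-dimensional modules, obtained by evaluating $X$ and $Y$. To exclude all finite dimensional modules we use the parameter $p$ and the words
\[
w_{n}:=(e_{1}f_{3})^{n}\,(e_{2}f_{3})^{n-1}e_{2}\,(f_{1}e_{3})^{n}\,(f_{2}e_{3})^{n-1}\qquad(n\geq2).
\]
The word $w_{n}$ has length $8n-3$ and weight $\alpha_{2}$.

\begin{lem}\label{lem:admissible}
The word $w_{n}$ is admissible.
\end{lem}

\begin{proof}
Write $(m,k,d)$ for the weight $m\alpha_{1}+k\alpha_{2}+(d-m-k)\alpha_{3}$. In these coordinates
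\[
\alpha_{1}=(1,0,1),\qquad\alpha_{2}=(0,1,1),\qquad\alpha_{3}=(0,0,1).
\]
The weights of the successive prefixes of $w_{n}$ are
\begin{align*}
&(0,0,0),\ (1,0,1),\ (1,0,0),\ \ldots,\ (n,0,1),\ (n,0,0),\\
&(n,1,1),\ (n,1,0),\ \ldots,\ (n,n-1,1),\ (n,n-1,0),\ (n,n,1),\\
&(n-1,n,0),\ (n-1,n,1),\ \ldots,\ (0,n,0),\ (0,n,1),\\
&(0,n-1,0),\ (0,n-1,1),\ \ldots,\ (0,1,0),\ (0,1,1).
\end{align*}
These points are distinct. Each has $d\in\{0,1\}$ and lies over a point $(m,k)$ on the boundary of the square $[0,n]^{2}$. The weight of a factor is the difference of two of them.

Two points differing by $\alpha_{3}$ lie over the same $(m,k)$, so they are consecutive in the list. Two points differing by $\alpha_{1}$ or $\alpha_{2}$ lie over the ends of a unit segment. As $n\geq2$, this segment belongs to the boundary of the square. The segment determines the pair: the point over its left or lower end has $d=0$, and the other has $d=1$. Inspecting the list, each such pair is consecutive, except for $(0,0,0)$ and $(0,1,1)$, which are the first and the last point.

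So a proper factor of length at least $2$ has weight different from $0$ and $\pm\alpha_{i}$. We conclude by \eqref{eq:positive}.
\end{proof}

\begin{lem}\label{lem:area}
In $A$ we have $\varphi(w_{n})=p^{n^{2}}e_{2}$ and $\varphi(\overline{w_{n}})=p^{-n^{2}}e_{2}$. For any rearrangement $u$ of $w_{n}$, either $\varphi(u)=0$ or $\varphi(u)=p^{j}e_{2}$ with $-n^{2}\leq j\leq n^{2}$.
\end{lem}

\begin{proof}
The first two formulas follow from
\[
X^{n}Y^{n}X^{-n}Y^{1-n}=p^{n^{2}}Y,\qquad Y^{1-n}X^{-n}Y^{n}X^{n}=p^{-n^{2}}Y.
\]
If $\varphi(u)\neq0$, then $\varphi(u)=ZYE_{12}$, where $Z$ is a product in which each of $X$, $X^{-1}$, $Y$, $Y^{-1}$ occurs $n$ times. Move all powers of $X$ to the right, using $X^{m}Y^{\pm1}=p^{\pm m}Y^{\pm1}X^{m}$. We get $Z=p^{j}$, where $j$ is a sum of $n$ partial exponents of $X$ minus a sum of $n$ others. These partial exponents are positions of a closed walk on $\mathbb{Z}$ with $2n$ unit steps, so any two differ by at most $n$. Hence $-n^{2}\leq j\leq n^{2}$.
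\end{proof}

We can now prove the main result. The $2$-adic absolute value of $\mathbb{Q}$ extends to $K$, so its hypothesis always holds for $p=q=2$.

\begin{thm}\label{teo:main}
Assume that $|q|<1$ and $|p|\neq1$ for some non-archimedean absolute value on $K$. Then every finite dimensional representation of $L_{p,q}$ is trivial.
\end{thm}

\begin{proof}
By Lemma \ref{lem:admissible} and Proposition \ref{pro:word}, for each $n\geq2$ there is a primitive element
\[
r_{n}=w_{n}+\overline{w_{n}}+\sum_{u}a_{u}u\in T(V),\qquad|a_{u}|<1,
\]
where $u$ runs over the rearrangements of $w_{n}$. Set $\lambda:=\max(|p|,|p|^{-1})>1$. By Lemma \ref{lem:area}, $\varphi(r_{n})=c_{n}e_{2}$ for a scalar $c_{n}$ with
\[
|c_{n}-p^{n^{2}}-p^{-n^{2}}|<\lambda^{n^{2}}.
\]
Hence $|c_{n}|=\lambda^{n^{2}}$. Both $r_{n}$ and $c_{n}e_{2}$ are primitive, so Proposition \ref{pro:image} gives
\[
r_{n}=c_{n}e_{2}\qquad\text{in }U.
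\]

Let $\rho:U\rightarrow M_{s}(K)$ be an algebra map. Give $M_{s}(K)$ the maximum norm, which is ultrametric and submultiplicative. Let $M$ bound the norms of the six matrices $\rho(e_{i}),\rho(f_{i})$. All coefficients of $r_{n}$ have absolute value at most $1$, and all its words have length $8n-3$. Therefore
\[
\lambda^{n^{2}}\Vert\rho(e_{2})\Vert=\Vert\rho(r_{n})\Vert\leq M^{8n-3}\qquad\text{for all }n\geq2.
\]
Letting $n\rightarrow\infty$, we get $\rho(e_{2})=0$. By \eqref{eq:collapse}, $\rho$ factors through the counit.
\end{proof}

\begin{cor}
There is a pointed Hopf algebra $H$, generated by grouplike and skew-primitive elements, with the following properties. Its group $G$ of grouplike elements is $\mathbb{Z}^{3}$, its infinitesimal braiding is diagonal of dimension $7$ or $8$, and every finite dimensional $H$-module is pulled back along a Hopf algebra projection $H\rightarrow KG$.
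\end{cor}

\begin{proof}
Let $\alpha\in\Lambda$ act on $U=U(L_{2,2})$ by $g_{\alpha}$. Then $U$ is a connected Hopf algebra in the category of Yetter-Drinfeld modules over $K\Lambda$. Take its bosonization $H=U\#K\Lambda$, and apply Theorem \ref{teo:main} to the subalgebra $U$.
\end{proof}

\section{Brackets at roots of unity}\label{sec:roots}

The previous braidings have entries of infinite order. We now consider a braiding that can be realized over a finite abelian group. Assume that $K$ contains a primitive cube root of unity $\zeta$. Let
\[
\Lambda=\mathbb{Z}/6\mathbb{Z}\times\mathbb{Z},\qquad\chi\left((i,j),(k,l)\right)=\zeta^{il}(-1)^{jl}.
\]
Let $W$ be the braided vector space with basis $x,y,z$ of weights $(1,0)$, $(0,1)$, $(0,2)$.

\begin{thm}\label{teo:sequence}
Each sequence $a=(a_{n})_{n\geq0}$ in $K$ with $a_{0}=a_{1}=1$ defines a braided Lie algebra $L_{a}$ with underlying braided vector space $W$. Distinct sequences give non-isomorphic braided Lie algebras. The following assertions are equivalent.
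\begin{enumerate}
\item[$(i)$] $L_{a}$ is embeddable.
\item[$(ii)$] $L_{a}$ has a faithful finite dimensional representation.
\item[$(iii)$] The sequence $a$ satisfies a nontrivial linear recurrence with constant coefficients.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M:=Km_{0}\oplus K[x]m_{1}\oplus Km_{2}$, with $m_{j}$ of weight $(0,j)$. Let $x$ act by multiplication on the middle summand and by zero on $m_{0}$ and $m_{2}$. Put
\[
ym_{0}=m_{1},\qquad yx^{6n}m_{1}=a_{n}m_{2},\qquad yx^{k}m_{1}=0\ \text{ if }6\nmid k,\qquad ym_{2}=0.
\]
The operators $x,y$ generate a $\Lambda$-graded algebra $A$. Let $L_{a}$ be the braided Lie algebra generated by $Kx\oplus Ky$ in $A$, and write $U(L_{a})=T/I$. A subscript on $T$, $I$, $A$ or $L_{a}$ will denote the degree in $y$.

\emph{The underlying space.} We have $T_{0}=K[x]$ and $I_{0}=0$, so $(L_{a})_{0}=Kx$.

Identify $T_{1}$ with $K[s,t]$ through $x^{i}yx^{j}\mapsto s^{i}t^{j}$, and write $\xi$ for the variable in a tensor factor $T_{0}$. For $F\in T_{1}$, the components of $\Delta(F)$ in $T_{1}\otimes T_{0}$ and $T_{0}\otimes T_{1}$ are
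\[
F(s+\zeta\xi,t+\xi)\qquad\text{and}\qquad F(s+\xi,t+\xi).
\]
Since $I$ is a coideal with $I_{0}=0$, the space $I_{1}$ is stable under $\zeta\partial_{s}+\partial_{t}$ and $\partial_{s}+\partial_{t}$. Hence it is stable under $\partial_{s}$ and $\partial_{t}$. It does not contain $y$, so $I_{1}=0$. The same formulas now give $(L_{a})_{1}=Ky$.

Finally, $A_{2}=Ky^{2}\neq0$ and $A_{j}=0$ for $j>2$. The element $z:=y^{2}$ is primitive, so $L_{a}=Kx\oplus Ky\oplus Kz=W$.

\emph{The relations.} Identify $T_{2}$ with $K[s_{0},s_{1},s_{2}]$ through $x^{i}yx^{j}yx^{k}\mapsto s_{0}^{i}s_{1}^{j}s_{2}^{k}$. For $F\in T_{2}$, the three components of $\Delta(F)$ are
\begin{align*}
&F(s_{0}+\zeta^{2}\xi,\,s_{1}+\zeta\xi,\,s_{2}+\xi) &&\text{in }T_{2}\otimes T_{0},\\
&F(s_{0}+\xi,\,s_{1}+\xi,\,s_{2}+\xi) &&\text{in }T_{0}\otimes T_{2},\\
&F(s+\zeta s',\,t+s',\,t+t')-F(s+\zeta s',\,s+\zeta t',\,t+t') &&\text{in }T_{1}\otimes T_{1},
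\end{align*}
where $s',t'$ are the variables of the second factor. Indeed, the only nontrivial commutation rules among the generators of $T\otimes T$ are $(1\otimes x)(y\otimes1)=\zeta\,y\otimes x$ and $(1\otimes y)(y\otimes1)=-y\otimes y$.

The linear form $\ell:=s_{0}+\zeta^{2}s_{1}+\zeta s_{2}$ is unchanged by the first two substitutions. The last two send it to $\ell':=s-t-s'+\zeta t'$ and to $-\zeta\ell'$. As $(-\zeta)^{6}=1$, the element $r_{n}\in T_{2}$ corresponding to $\ell^{6n}$ is primitive. Among its monomials only $yx^{6n}y$ can act nontrivially on $M$, and its coefficient is $1$. Therefore
\begin{equation}\label{eq:sequence}
r_{n}=a_{n}z\qquad\text{in }U(L_{a}),\text{ for all }n\geq0.
\end{equation}

\emph{Isomorphisms.} The line $Ky$ consists of all $v\in W$ with $c(v\otimes v)=-v\otimes v$. The line $Kx$ consists of all $v$ with $c(v\otimes y)=\zeta\,y\otimes v$. So an isomorphism $U(L_{a})\rightarrow U(L_{b})$ of braided bialgebras sends $x$ to $\mu x$ and $y$ to $\nu y$, for some $\mu,\nu\in K^{\times}$. By \eqref{eq:sequence}, $a_{n}=\mu^{6n}b_{n}$ for all $n$. Taking $n=1$ gives $\mu^{6}=1$, whence $a=b$.

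$(i)\Rightarrow(ii)$ This was observed in Section \ref{sec:prelim}.

$(ii)\Rightarrow(iii)$ Let $\rho:U(L_{a})\rightarrow B$ be an algebra map with $\dim B<\infty$ and $\rho(z)\neq0$. Let $s_{0},s_{1},s_{2}$ act on $B\otimes B$ by the commuting operators sending $b\otimes b'$ to $\rho(x)b\otimes b'$, $b\rho(x)\otimes b'$ and $b\otimes b'\rho(x)$. Then \eqref{eq:sequence} reads
\[
a_{n}\rho(z)=m_{B}\left(\ell^{6n}\cdot(\rho(y)\otimes\rho(y))\right).
\]
Apply the Cayley-Hamilton theorem to the operator $\ell^{6}$.

$(iii)\Rightarrow(i)$ Let $G=\sum_{i}\gamma_{i}\xi^{i}\neq0$ satisfy $\sum_{i}\gamma_{i}a_{n+i}=0$ for all $n\geq0$. Then $M':=x^{6}G(x^{6})K[x]m_{1}$ is a graded $A$-submodule of finite codimension. The elements $x,y,z$ act on $M/M'$ by nonzero operators of distinct weights. Hence $L_{a}$ embeds in the finite dimensional graded algebra $\mathrm{End}(M/M')$.
\end{proof}

\begin{cor}
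Over $K=\mathbb{Q}(\zeta)$, the braided vector space $W$ carries $2^{\aleph_{0}}$ pairwise non-isomorphic braided Lie algebras. Only countably many of the $L_{a}$ have a faithful finite dimensional representation or a finitely presented enveloping algebra.
\end{cor}

\begin{proof}
There are countably many linearly recurrent sequences, and countably many finitely generated ideals of $T$. By \eqref{eq:sequence}, the ideal $I$ determines $a$.
\end{proof}

\section{Lie superalgebras of vector fields}\label{sec:fields}

In this section the braiding is not diagonal. Let $\mathfrak{g}$ be a Lie superalgebra with even derivations $E,H,F$ such that
\[
[H,E]=E,\qquad[H,F]=-F,\qquad[F,E]=2H.
\]
Assume that $H$ is diagonalizable and $F$ is locally nilpotent.

\begin{thm}\label{teo:fields}
Suppose that $\mathfrak{g}$ is generated by $\sum_{k\geq0}E^{k}(\mathrm{Ker}\,F)$. Then $L=Kx\oplus Ke\oplus\mathrm{Ker}\,F$ has a braided Lie algebra structure such that $U(L)=U(\mathfrak{g})\otimes K[x]\otimes K[e]$, with relations
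\[
xm=mx,\qquad em-me=E(m),\qquad ex-xe=x^{2}\qquad(m\in\mathfrak{g}).
\]
\end{thm}

\begin{proof}
We work in super vector spaces, with all new generators even. Let $\Gamma=\{g^{\lambda}\mid\lambda\in K\}$ be a copy of the additive group of $K$, and put $g:=g^{1}$. Let $O:=K\Gamma[x]$ be the commutative Hopf algebra with $\Gamma$ grouplike and $\Delta(x)=x\otimes1+g\otimes x$. For $m\in\mathfrak{g}$ with $H(m)=\lambda m$, put
\[
\delta(m):=\sum_{k\geq0}\frac{x^{k}g^{\lambda-k}}{k!}\otimes F^{k}(m).
\]
This is an $O$-coaction by the binomial theorem. It preserves the bracket, since $H$ and $F$ are derivations. So the algebra $B_{0}:=U(\mathfrak{g})\otimes O$ is a superbialgebra with the smash coproduct, given by $\Delta(m)=m\otimes1+\delta(m)$.

Define a derivation $D$ of $B_{0}$ by $D(x)=x^{2}$, $D(g^{\lambda})=2\lambda xg^{\lambda}$ and $D(m)=E(m)$. Then $\varepsilon D=0$ and
\[
\Delta D=(D\otimes\mathrm{Id}+g\otimes D)\Delta.
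\]
It is enough to check this on generators. It is immediate on $x$ and $g^{\lambda}$. On $m$ it follows from
\[
F^{k+1}E(m)=EF^{k+1}(m)+(k+1)(2\lambda-k)F^{k}(m)
\]
and $D(x^{k}g^{\lambda-k})=(2\lambda-k)x^{k+1}g^{\lambda-k}$. Since $g$ is central in $B_{0}$, the Ore extension $B:=B_{0}[e;D]$ is a superbialgebra with $\Delta(e)=e\otimes1+g\otimes e$.

Killing $x$, $e$ and $\mathfrak{g}$ gives a bialgebra projection $B\rightarrow K\Gamma$. The subalgebra $R:=U(\mathfrak{g})K[x]K[e]$ consists of right coinvariants, and $B=R\cdot K\Gamma$. So $R$ is the whole algebra of coinvariants. By Radford's theorem \cite{Ra}, $R$ is a bialgebra in the category of Yetter-Drinfeld supermodules over $K\Gamma$. Here $g^{\lambda}$ fixes $x$ and $\mathfrak{g}$, and sends $e$ to $e-2\lambda x$. In $R$ the elements $x,e$ are primitive, and
\[
\Delta_{R}(m)=m\otimes1+\sum_{k\geq0}\frac{x^{k}}{k!}\otimes F^{k}(m).
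\]
Thus $L\subseteq P(R)$, and $L$ generates $R$ by hypothesis. By \ref{cl:MM}, it remains to prove that $P(R)\subseteq L$.

Filter $R$ by the degree in $e$. The associated graded object is the ordinary tensor product of the Hopf superalgebras $U(\mathfrak{g})[x]$ and $K[e]$. Hence, after subtracting a multiple of $e$, a primitive element $a$ lies in $U(\mathfrak{g})[x]$. Let $\pi:U(\mathfrak{g})[x]\rightarrow K[x]$ kill $\mathfrak{g}$. After subtracting a multiple of $x$, we have $\pi(a)=0$.

Now $(\mathrm{Id}\otimes\pi)\Delta_{R}(a)=a\otimes1$ gives $a\in U(\mathfrak{g})$. Setting $x=0$ shows that $a$ is primitive for the usual coproduct of $U(\mathfrak{g})$, so $a\in\mathfrak{g}$. The formula for $\Delta_{R}$ then gives $F(a)=0$.
\end{proof}

\begin{example}\label{ex:witt}
Let $\mathfrak{g}=W(1|1)$ be the Lie superalgebra of derivations of $K[t,\theta]$, with $t$ even and $\theta$ odd. Choose $\nu\in K$ with $2\nu\notin\mathbb{Z}$. Let $F,H,E$ be the inner derivations given by
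\[
\partial_{t},\qquad t\partial_{t}+\nu\theta\partial_{\theta},\qquad t^{2}\partial_{t}+2\nu t\theta\partial_{\theta}.
\]
Then $\mathrm{Ker}\,F$ has basis $\partial_{t},\ \theta\partial_{\theta},\ \partial_{\theta},\ \theta\partial_{t}$. We have
\[
E(t^{k}\partial_{\theta})=(k-2\nu)\,t^{k+1}\partial_{\theta},\qquad E(t^{k}\theta\partial_{t})=(k-2+2\nu)\,t^{k+1}\theta\partial_{t},
\]
so $\sum_{k}E^{k}(\mathrm{Ker}\,F)$ contains the odd part of $\mathfrak{g}$. The odd part generates $\mathfrak{g}$, because
\[
[a\partial_{\theta},b\theta\partial_{t}]=ab\,\partial_{t}+a'b\,\theta\partial_{\theta}\qquad(a,b\in K[t]).
\]
Theorem \ref{teo:fields} therefore gives a braided Lie algebra $L$ of dimension $6$ such that $U(L)$ contains $U(W(1|1))$.

A finite dimensional representation of $L$ kills a nonzero element of $K[t]\partial_{t}$. Taking commutators with $\partial_{t}$, we see that it kills $\partial_{t}$. So it kills $[\partial_{t},\mathfrak{g}]=\mathfrak{g}$, and it is not faithful.

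Finally, give length $1$ to $x$ and $e$, and length $k+1$ to the four basis vectors of $\mathfrak{g}$ of degree $k$ in $t$. No commutation relation increases length. Hence a product of at most $n$ elements of $L$ is a combination of ordered monomials of length at most $n$. There are at most six generators of each length, so the number of these monomials is $e^{O(\sqrt{n})}$. Thus $U(L)$ has subexponential growth.
\end{example}

\end{document}
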